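\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\ii}{\mathrm i}

\title{\bf Constants of motion of the Degasperis--Procesi equation:\\
control of the Sobolev norms for large data and its sharp range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
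\maketitle

\begin{abstract}
We study the dispersive Degasperis--Procesi equation, with dispersion parameter $\mathtt c\neq0$, on $\R$ and on $\T$. For every real $s>5/2$ we construct constants of motion that are analytic, and control the $H^s$ norm, on the whole set where the momentum $m=1+(u-u_{xx})/\mathtt c$ is positive. No smallness is required. This extends the small data result of Feola, Giuliani and Pasquali, and both remaining hypotheses are necessary. If $\min m=0$ the solution is global and unbounded in $H^s$, and if $m$ takes a negative value it blows up. For $3/2<s\le5/2$ a generic solution with $m\geq0$ is unbounded in $H^s$.
\end{abstract}

\tableofcontents

\section{Introduction}

The Degasperis--Procesi equation was singled out in \cite{DP} by a test of asymptotic integrability. Its Lax pair and its hierarchy of conservation laws were found by Degasperis, Holm and Hone \cite{DHH}, and its role in shallow water theory was established by Constantin and Lannes \cite{CL}. We consider its dispersive form
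\begin{equation}\label{DP}
u_t-u_{xxt}-\mathtt c u_{xxx}+4\mathtt c u_x-uu_{xxx}-3u_xu_{xx}+4uu_x=0,\qquad \mathtt c\in\R\setminus\{0\},
\end{equation}
for $x\in X$, where $X=\R$ or $X=\T=\R/2\pi\mathbb Z$. We ask which solutions stay bounded in $H^s$ for all times.

The answer depends on the momentum $m=1+(u-u_{xx})/\mathtt c$. It is classical that the flow preserves the sign of $m$ and that a sign condition gives global existence \cite{YinT,LY}. That argument bounds $u$ and $u_x$, and it allows the $H^s$ norms to grow exponentially. For $s=3$ and $\inf m>0$ one can do better, because the hierarchy of \cite{DHH} contains the density $m^{-7/3}m_x^2+9m^{-1/3}$. This invariant is used in \cite{LP}, and its analogue for the reduced Ostrovsky equation in \cite{GP}.

The higher norms were addressed by Feola, Giuliani and Pasquali \cite{FGP}, motivated by the KAM theory later developed in \cite{FGPr}. Their main theorem \cite[Theorem 1.4]{FGP} states that, for each integer $n\ge1$, there is an analytic constant of motion with quadratic part $\int(\del_x^{n-1}(u-u_{xx}))^2dx$ which controls the $H^{n+1}$ norm in a ball of radius $r_n$. The radii tend to zero as $n\to\infty$, and the authors suggest that this could be improved. We know of no later improvement.

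Recent work has concerned the different question of finite time breakdown. Luo, Ye and Yin \cite{LYY} obtained a criterion of McKean type \cite{McK} for \eqref{DP} with $\mathtt c=0$ on the line. Liu, Luo and Yin \cite{LLY} obtained one for the dispersive Camassa--Holm equation.

\medskip
In this paper we construct a constant of motion $K_s$ for every real $s>5/2$, such that
\begin{itemize}
\item[$(F1)$] $K_s$ is analytic on the whole set $\{u\in H^s:\inf m>0\}$, and its quadratic part is explicit;
\item[$(F2)$] together with one member of the family of low order, $K_s$ controls the $H^s$ norm on this whole set.
\end{itemize}
We then show that this range cannot be enlarged.
\begin{itemize}
\item[$(A1)$] For $s>5/2$, a solution is global and bounded in $H^s$ if and only if $\inf m>0$ initially.
\item[$(A2)$] For $3/2<s\le5/2$, the origin is unstable in $H^s$, even among smooth solutions with $\inf m>0$.
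\end{itemize}

Obtaining conserved energies of fractional order by integrating in the spectral parameter is an idea of Koch and Tataru \cite{KT} and of Killip, Vi\c san and Zhang \cite{KVZ}, who treated Lax operators of order two. Here the operator has order three. We combine the reciprocal transformation of \cite{DHH} with a factorization of Miura type, as in \cite{FG}. For $m>0$ the resulting linear system preserves the positive cone. This gives a conserved generating function with nonnegative density, defined for data of any size, and its positivity replaces the smallness assumption. A lower bound in a similar spirit was proved for the defocusing NLS equation in \cite{BD}.

\subsection{Preliminaries}

\paragraph{Normalization.} If $u$ solves \eqref{DP}, then $\mathtt c^{-1}u(t/\mathtt c,x)$ solves it with $\mathtt c=1$. We therefore fix $\mathtt c=1$ and put
\[
v:=1+u,\qquad w:=u-u_{xx},\qquad m:=1+w,\qquad p:=m^{1/3}.
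\]
The equation takes either of the forms
\begin{equation}\label{forms}
m_t+vm_x+3v_xm=0,\qquad\qquad v_t+vv_x=-P_x,\quad P:=\tfrac32(1-\del_{xx})^{-1}v^2 .
\end{equation}
It is invariant under $u(t,x)\mapsto u(-t,-x)$, so in the proofs we only consider $t\geq0$.

\paragraph{Function spaces.} The phase space $\cH^s$ consists of the real functions in $H^s(X)$, with zero mean if $X=\T$, as in \cite{FGP}. ``Smooth'' means belonging to every $H^s$. For $s>5/2$ we define an open convex set and a measure of size on it:
\[
\cU^s:=\{u\in\cH^s:\ \inf m>0\},\qquad [u]_s:=\|u\|_{H^s}+\|1/m\|_{L^\infty}.
\]
We write $\hat f(\xi)=\int fe^{-\ii\xi x}dx$ and denote by $d\xi$ the dual measure. This is Lebesgue measure divided by $2\pi$ for the line, and counting measure on $\frac{2\pi}{L}\mathbb Z$ divided by $L$ for a circle of length $L$. The notation $A\simeq B$ means $C^{-1}B\le A\le CB$.

\paragraph{Local theory.} We use the following facts; see \cite{YinR,YinT,HH} and, for $\mathtt c\ne0$, \cite[Proposition 3.1 and Appendix A.1]{FGP}. For $s>3/2$, each $u_0\in\cH^s$ generates a unique maximal solution $u\in C(I;\cH^s)$, which depends continuously on $u_0$ on compact subintervals of $I$. The Kato--Ponce commutator estimate gives
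\begin{equation}\label{energy}
\|u(t)\|_{H^s}\le\|u_0\|_{H^s}\exp\Big(C_s\int_0^t\|u\|_{W^{1,\infty}}\,dt'\Big).
\end{equation}
Hence $I$ does not depend on $s$, and the solution continues as long as it is bounded in $W^{1,\infty}$. The conservation of $\int u(1-\del_{xx})(4-\del_{xx})^{-1}u\,dx$ gives $\|u(t)\|_{L^2}\le2\|u_0\|_{L^2}$.

Let $\Phi(t,x)$ be the flow of the vector field $v$, and let $J:=\Phi_x>0$. For $s>5/2$, \eqref{forms} implies
\begin{equation}\label{lagr}
m(t,\Phi)\,J^3=m_0,\qquad\qquad \del_t\del_x\log J=(v-m)(t,\Phi)\,J .
\end{equation}
In particular $\cU^s$ is invariant.

\paragraph{Quadratic symbols.} For $\nu>0$ we set
\begin{equation}\label{lambda}
\lambda_\nu(\xi):=\frac{\sinh 2\nu\beta}{\sinh2\beta},\qquad\text{where }\ \xi=2\sinh\beta .
\end{equation}
For real $\xi$ one has $\lambda_\nu(\xi)\simeq\langle\xi\rangle^{2\nu-2}$. For $n\in\N$, $\lambda_n$ is a monic polynomial of degree $n-1$ in $\xi^2$. We also use
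\[
N(u):=\int\Big(1+\frac w3-p\Big)dx\ \geq0,\qquad u\in\cU^s,
\]
whose quadratic part is $\frac19\int w^2dx$.

\subsection{Main result and applications}

\begin{teor}[Constants of motion]\label{main}
For every real $s>5/2$ there is a function $K_s\colon\cU^s\to\R$ with the following properties, in which $s_0\le s$ is any number in $(5/2,3)$.
\begin{itemize}
\item[(0)] {\bf Conservation:} $K_s$ is constant along every solution with datum in $\cU^s$.
\item[(i)] {\bf Analyticity:} $K_s$ is real analytic on all of $\cU^s$.
\item[(ii)] {\bf Quadratic part:} the Taylor polynomial of order two of $K_s$ at the origin is
\[
K_s^{(0)}(u)=\int\lambda_{s-1}(\xi)\,|\hat w(\xi)|^2\,d\xi\ \simeq\ \|u\|_{H^s}^2 .
\]
\item[(iii)] {\bf Control of Sobolev norms:} $K_{s_0}$ is nonnegative, and it is bounded on a subset of $\cU^{s_0}$ if and only if $[\,\cdot\,]_{s_0}$ is. For every $R>0$ there is $C=C(s,s_0,R)$ such that, for all $u\in\cU^s$ with $[u]_{s_0}\le R$,
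\begin{gather}
C^{-1}\|u\|_{H^s}^2\le|K_s(u)|+K_{s_0}(u)\le C\|u\|_{H^s}^2,\label{equiv}\\
|K_s(u)-K_s^{(0)}(u)|\le C\|u\|_{H^{s_0}}\|u\|_{H^s}^2.\label{cubic}
\end{gather}
\end{itemize}
\end{teor}

We compare this with \cite[Theorem 1.4]{FGP}.
\begin{itemize}
\item For every integer $n\geq2$, a linear combination of $N,K_3,\dots,K_{n+1}$ has quadratic part $\int(\del_x^{n-1}w)^2dx$, which is the one in \cite{FGP}. It is analytic on all of $\cU^{n+1}$.
\item The shrinking balls of \cite{FGP} are replaced in \eqref{equiv} and \eqref{cubic} by a condition on one low norm, with $R$ arbitrary.
\item The constants of motion in \cite{FGP} are stated to be integrals of local densities. This cannot hold for $n=3$, by Proposition \ref{nolocal}. Our $K_s$ is defined nonlocally unless $s-1$ is an integer not divisible by $3$.
\item The case $n=1$ of that theorem, and the range $2\le s\le5/2$ of the stability result \cite[Theorem 1.5]{FGP}, are ruled out by Theorem \ref{low} below.
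\end{itemize}

The first application classifies the solutions for $s>5/2$.

\begin{teor}[Boundedness, growth and blow-up]\label{tri}
Let $s>5/2$ and $u_0\in\cH^s$, and let $s_0$ be as above.
\begin{itemize}
\item[(a)] If $\inf m_0>0$, the solution is global. There is $C$, depending only on $s$, $s_0$ and an upper bound for $[u_0]_{s_0}$, such that
\[
C^{-1}\|u_0\|_{H^s}\le\|u(t)\|_{H^s}\le C\|u_0\|_{H^s},\qquad C^{-1}\le m(t,x)\le C\qquad\text{for all }t,x.
\]
\item[(b)] If $\inf m_0=0$, the solution is global and $\limsup_{t\to\pm\infty}\|u(t)\|_{H^s}=\infty$.
\item[(c)] If $\inf m_0<0$, the solution blows up in finite time, in both time directions.
\end{itemize}
\end{teor}

Part (c) is an adaptation of the arguments of \cite{LYY,LLY}, included to complete the picture. The next result shows that the exponent $5/2$ is optimal.

\begin{teor}[Instability at low regularity]\label{low}
Let $3/2<s\le5/2$ and $\cC^s:=\{u\in\cH^s: m\geq0\text{ as a distribution}\}$.
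\begin{itemize}
\item[(a)] The smooth data whose solutions blow up in finite time are dense in $\cH^s$.
\item[(b)] All solutions with data in $\cC^s$ are global. The data for which $\sup_{t\geq0}\|u(t)\|_{H^s}=\infty$ form a dense $G_\delta$ subset of $\cC^s$.
\item[(c)] For every $n\geq1$ there is a smooth $u_0$ with $\inf m_0>0$, $\|u_0\|_{H^s}<1/n$ and $\sup_{t\ge0}\|u(t)\|_{H^s}>n$.
\end{itemize}
\end{teor}

We obtain no rate of growth in Theorem \ref{tri}(b). We also do not decide what happens for $s\le5/2$ if $m_0$ is required to lie between two fixed positive constants.

\paragraph{Plan of the paper.} Section \ref{sec2} contains the construction of $K_s$ and the proof of Theorem \ref{main}. Theorems \ref{tri} and \ref{low} are proved in Section \ref{sec3}. Section \ref{sec4} describes the obstruction to local conservation laws.

\section{Constants of motion}\label{sec2}

Throughout this section $5/2<s_0<3$ and $s\geq s_0$. We put
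\[
r:=s-2,\qquad r_0:=s_0-2\in(\tfrac12,1),\qquad \nu:=s-1,\qquad\Theta(z):=e^z-1-z .
\]
Constants may depend on $s$, $s_0$ and on the bound $R$ in force.

\subsection{The positive solution of the Lax system}

The Lax pair of \cite{DHH} can be written as
\begin{equation}\label{lax}
\psi_{xxx}-\psi_x=\mu m\psi,\qquad\psi_t=\mu^{-1}\psi_{xx}-v\psi_x+v_x\psi .
\end{equation}
We take $\mu=k^3-k$ with $k>1$, and set $(k_1,k_2,k_3):=(k+1,k,k-1)$. The vector $Y=(\psi,\ \psi+\psi_x,\ \psi_x+\psi_{xx})$ solves
\begin{equation}\label{Y}
Y_1'=-Y_1+Y_2,\qquad Y_2'=Y_3,\qquad Y_3'=Y_3+\mu mY_1 .
\end{equation}
If $Y$ has positive entries, the functions $b_i:=\log\big(Y_{i+1}/(k_iY_i)\big)$, $i=1,2$, solve
\begin{equation}\label{b}
b_1'=1+k_2e^{b_2}-k_1e^{b_1},\qquad b_2'=1+k_3\,m\,e^{-b_1-b_2}-k_2e^{b_2},
\end{equation}
and every solution of \eqref{b} arises in this way. Functions on $\T$ are regarded as periodic functions on $\R$.

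\begin{lem}\label{ricc}
Let $u\in\cU^s$ and $k>1$. The system \eqref{b} has exactly one bounded solution $b$ on $\R$, and its linearization at $b$ has no nonzero bounded solution. The map $(k,u)\mapsto b$ is real analytic with values in $H^{s-1}(X)$. Moreover
\[
\|b\|_{L^\infty}\le C,\qquad\|b\|_{L^2}\le C\|w\|_{L^2},
\]
where $C$ depends only on upper bounds for $k$, $(k-1)^{-1}$ and $\|\log m\|_{L^\infty}$.
\end{lem}

\begin{proof}
After adding the identity, the matrix of \eqref{Y} is nonnegative and has the entries $1,1,\mu m$ in cyclic position. So its propagators to the right are nonnegative, and those over intervals of length one have all their entries in $[C^{-1},C]$.

A nonnegative invertible matrix does not increase Hilbert's distance $\operatorname{osc}_i\log(Y_i/\tilde Y_i)$ between positive vectors. By Birkhoff's theorem \cite{Bir}, a matrix with entries in $[C^{-1},C]$ contracts this distance by a factor $\vartheta=\vartheta(C)<1$. The distance is a norm of $b-\tilde b$, which we denote here by $|b-\tilde b|$. Thus the flow of \eqref{b} to the right is nonexpanding, and over a unit length it is a $\vartheta$-contraction with values in a fixed ball.

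It follows that the solutions with $b(-n)=0$ converge, as $n\to\infty$, to the only bounded solution. By uniqueness it is periodic if $m$ is. Since $b=0$ solves \eqref{b} when $w=0$, Gronwall's lemma bounds the value at $x$ of the solution vanishing at $x-1$ by $C\int_{x-1}^x|w|$. Hence
\[
|b(x)|\le\vartheta|b(x-1)|+C\int_{x-1}^x|w| .
\]
Iteration gives the $L^2$ bound. The equation then gives $b\in H^1$ and, by a bootstrap, $b\in H^{s-1}$.

The contraction property also shows that the propagator of the linearized system decays exponentially. So that system has no nonzero bounded solution, and by Duhamel's formula the linearized operator is invertible from $H^1$ to $L^2$. By the same bootstrap it is invertible from $H^{s-1}$ to the algebra $H^{s-2}$. The analytic implicit function theorem concludes the proof.
\end{proof}

We now define
\[
\phi:=\log p,\qquad a_1:=b_1-\phi,\qquad a_2:=b_2-\phi,\qquad a_3:=-a_1-a_2,
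\]
and we introduce the Liouville variable $y$ by $dy=p\,dx$. It ranges over $\R$ if $X=\R$, and over a circle of length $L=2\pi-N(u)\le2\pi$ if $X=\T$. In this variable \eqref{b} becomes
\begin{equation}\label{a}
\del_ya_i=\mathtt e_i\,q+k_{i+1}(e^{a_{i+1}}-1)-k_i(e^{a_i}-1),\qquad q:=e^{-\phi}-1-\phi_y ,
\end{equation}
in the sense of distributions, where $\mathtt e:=(1,1,-2)$ and indices are taken modulo $3$. Our generating function is
\begin{equation}\label{G}
G:=\int\sum_{i=1}^3\Theta(a_i)\,dy=\int p\sum_{i=1}^3(e^{a_i}-1)\,dx\ \geq0 .
\end{equation}
By Lemma \ref{ricc}, $G$ is real analytic in $(k,u)$.

\begin{lem}\label{cons}
$N$ and $G$ are constant along solutions with data in $\cU^s$.
\end{lem}

\begin{proof}
By continuous dependence we may assume that $u$ is smooth. We have $p_t=-(vp)_x$ and $w_t=-(vm+v^2-v_x^2)_x$, so $N$ is conserved.

Let $\rho:=\psi_x/\psi=k_1e^{b_1}-1$. It solves $\rho''+3\rho\rho'+\rho^3-\rho=\mu m$. Differentiating in time gives $\mathcal R\rho_t=\mu m_t$, where $\mathcal Rh:=h''+3(\rho h)'+3\rho^2h-h$. Put $j:=\mu^{-1}(\rho_x+\rho^2)-v\rho+v_x$. The compatibility of \eqref{lax}, which can be checked by direct differentiation, is the identity
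\[
\mathcal Rj_x=\psi^{-1}(\del_x^3-\del_x-\mu m)(j\psi)=-\mu(vm_x+3v_xm).
\]
So $\rho_t-j_x$ lies in the kernel of $\mathcal R$, and it is bounded together with its derivative. Since $b$ and $(\rho,\rho')$ are smooth functions of each other, it corresponds to a bounded solution of the linearization of \eqref{b}. By Lemma \ref{ricc}, $\rho_t=j_x$.

Finally, \eqref{Y} gives
\[
p\sum_i(e^{a_i}-1)=(\rho-k)\sum_ik_i^{-1}+3(1-p)+\del_x\Big(\frac{b_1}{k_2}+\frac{b_1+b_2}{k_3}\Big).
\]
The time derivative of the left side is integrable. By this formula it is the $x$-derivative of a constant plus an element of $H^1(X)$, so its integral vanishes.
\end{proof}

\subsection{Sobolev norms in the Liouville variable}

We write $H^r_y$ for the Sobolev spaces in the variable $y$. The function
\begin{equation}\label{W}
W:=-3(1+\del_y)^{-1}q=3\phi-3(1+\del_y)^{-1}\Theta(-\phi)
\end{equation}
agrees with $w$ to first order at $u=0$. The next lemma shows that it can replace $w$ for large $u$ too.

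\begin{lem}\label{liou}
Let $u\in\cU^s$. The conditions on $L$ below concern only the case $X=\T$.
\begin{itemize}
\item[(i)] The change of variable $x\mapsto y$ induces an isomorphism between $H^r$ and $H^r_y$. If $[u]_{s_0}\le R$, then $L\geq C^{-1}$, $\|W\|_{L^2_y}\simeq\|w\|_{L^2}$ and $\|W\|_{H^r_y}\simeq\|u\|_{H^s}$.
\item[(ii)] If $\|W\|_{H^{r_0}_y}\le R$ and $L\geq R^{-1}$, then $[u]_{s_0}\le C$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The function $\phi$ is bounded by $C$, and this bounds $L$ from below. We use Moser's estimate $\|f(\phi)\|_{H^\tau}\le C(\|\phi\|_{L^\infty})\|\phi\|_{H^\tau}$, valid for $\tau\geq0$ and $f\in C^\infty$ with $f(0)=0$. It gives $\|w\|_{H^\tau}\simeq\|\phi\|_{H^\tau}$.

For $0\le\tau\le1$ the norms of $H^\tau$ and $H^\tau_y$ are equivalent, by interpolation, with constants depending only on $\|\phi\|_{L^\infty}$. Let $r=n+\tau$ with $n\in\N$. Then $\del_y^n\phi=(e^{-\phi}\del_x)^n\phi$ is a linear combination of terms
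\[
e^{-n\phi}\,\del_x^{j_1}\phi\cdots\del_x^{j_l}\phi,\qquad j_1+\dots+j_l=n .
\]
We expand the exponential and, on the Fourier side, place all derivatives on the factor of highest frequency. This bounds each term in $H^\tau$ by $C(\|\hat\phi\|_{L^1})\|\phi\|_{H^r}$, and $\|\hat\phi\|_{L^1}\le C\|\phi\|_{H^{r_0}}$. The roles of $x$ and $y$ can be exchanged, so $\|\phi\|_{H^r_y}\simeq\|\phi\|_{H^r}$. The same computation, applied to $\del_y^ng$ and $\del_x^ng$ for a general function $g$, gives the isomorphism.

By \eqref{W}, $\|W\|_{H^\tau_y}\le C\|\phi\|_{H_y^\tau}$ for $\tau\geq0$, and
\[
\|\phi\|_{H^r_y}\le\|W\|_{H^r_y}+C\|\phi\|_{H_y^{\max(r-1,0)}} .
\]
By interpolation it remains to bound $\|\phi\|_{L^2_y}$. We multiply the identity $\del_y(\phi-W/3)=e^{-\phi}-1+W/3$ by $\phi-W/3$ and integrate. This gives
\[
\int\phi(1-e^{-\phi})\,dy\le\frac13\int W(\phi+1-e^{-\phi})\,dy ,
\]
and hence $\|\phi\|_{L^2_y}\le C\|W\|_{L^2_y}$.

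(ii) We have $\int_z^yq=-\frac13\big(W(y)-W(z)+\int_z^yW\big)$, and $\|W\|_{L^\infty}\le C$. On the line this integral is $O(1+\sqrt{y-z})$. On the circle, the integral of $q$ over a period is $2\pi-L\in[0,2\pi]$. In both cases
\[
\tfrac12(y-z)-C\le\int_z^y(1+q)\le C(1+y-z),\qquad z\le y .
\]
The function $p$ is a bounded solution of $p_y+(1+q)p=1$. Therefore
\[
p(y)=\int_{-\infty}^y\exp\Big(-\int_z^y(1+q)\Big)dz\in[C^{-1},C].
\]
For $s=s_0$ the constants in (i) depend only on $\|\phi\|_{L^\infty}$, so $\|u\|_{H^{s_0}}\le C$.
\end{proof}

\subsection{Computation of the quadratic part}

From now on we parametrize $k$ by $\e\in(0,1]$, and we normalize $G$, as follows:
\begin{equation}\label{Gamma}
k=\frac{\e+\e^{-1}}{\sqrt3},\qquad\theta(\e):=\frac{3\e^2(1-\e^2)}{1+\e^6},\qquad\Gamma(\e):=\theta(\e)\big(3N-G(\e)\big).
\end{equation}
The solution of the linearization of \eqref{a} at $a=0$ is
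\[
\hat a=\frac{(\ii\xi+3k-1,\ \ \ii\xi+2,\ \ -2\ii\xi-3k-1)}{3k^2-1-\xi^2+3\ii k\xi}\,\hat q .
\]
Let $\mathcal D:=(3k^2-1-\xi^2)^2+9k^2\xi^2$. The part of $G$ that is quadratic in $q$ is therefore
\begin{equation}\label{G2}
G_2=\int\frac{3(3k^2+1+\xi^2)}{\mathcal D}\,|\hat q|^2\,d\xi=\frac13\int\Big(1-\frac{9k^2(k^2-1)}{\mathcal D}\Big)|\hat W|^2\,d\xi .
\end{equation}
Set $S(t):=(1+t^2+t^{-2})^{-1}$. Then $S(t)=\sum_{n\geq1}\chi(n)t^{2n}$ near $t=0$, where $\chi(n)=1,-1,0$ for $n\equiv1,2,0\pmod 3$. With $\xi=2\sinh\beta$ one checks that
\[
\mathcal D^{-1}=S(\e e^\beta)S(\e e^{-\beta}),\qquad 3k^2(k^2-1)\,\theta=\e^{-2}-\e^2 .
\]
Consequently
\begin{equation}\label{gamma}
\gamma(\e,\xi):=\frac{\e^{-2}-\e^2}{\mathcal D}=\frac{S(\e e^\beta)-S(\e e^{-\beta})}{2\sinh2\beta}=\sum_{n\geq1}\chi(n)\lambda_n(\xi)\,\e^{2n},
\end{equation}
the series converging for small $\e$. At $\xi=\ii$, that is $\beta=\ii\pi/6$, we have $\mathcal D=9k^2(k^2-1)$. Hence
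\begin{equation}\label{thetaG2}
\theta(\e)=3\gamma(\e,\ii),\qquad\theta G_2=\int\big(\gamma(\e,\ii)-\gamma(\e,\xi)\big)|\hat W|^2\,d\xi .
\end{equation}
In particular the quadratic part of $\Gamma(\e)$ at $u=0$ is $\int\gamma(\e,\xi)|\hat w|^2d\xi$.

We extract $\lambda_\nu$ from $\gamma$ by a linear functional acting in the variable $\e$. Let
\[
\cP:=\{n\in\N:\ 3\nmid n\},\qquad c_\nu:=\frac{\pi}{\sqrt3\,\big(1+2\cos(2\pi\nu/3)\big)} .
\]
The function $c_\nu$ has no zeros, and its poles on the positive axis are the points of $\cP$.

\begin{defi}
A bounded function $g$ on $(0,1]$ is \emph{admissible} if $g=\sum_{0\le j\le2\nu}g_j\e^j+\tilde g$, where $\tilde g=o(\e^{2\nu})$ as $\e\to0$ and, when $\nu\notin\cP$, $\tilde g\,\e^{-2\nu-1}$ is integrable. For such $g$ we set $\cL_\nu g:=\chi(\nu)g_{2\nu}$ if $\nu\in\cP$, and otherwise
\begin{equation}\label{Lnu}
\cL_\nu g:=\frac1{c_\nu}\Big(\int_0^1\tilde g\,\e^{-2\nu-1}d\e+\sum_{j<2\nu}\frac{g_j}{j-2\nu}-\int_0^1g\,\e^{2\nu-1}d\e\Big).
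\end{equation}
\end{defi}

\begin{lem}\label{mellin}
For $\xi\in\R$ and for $\xi=\ii$ we have $\cL_\nu\gamma(\cdot,\xi)=\lambda_\nu(\xi)$.
\end{lem}

\begin{proof}
For $\nu\in\cP$ this is \eqref{gamma}. For $0<\nu<1$, a classical integral gives
\[
\int_0^\infty S(t)\,t^{-2\nu-1}dt=\frac12\int_0^\infty\frac{z^{-\nu}\,dz}{1+z+z^2}=\frac{\pi\sin(\pi\nu/3)}{\sqrt3\,\sin\pi\nu}=c_\nu .
\]
Since $\gamma(1/\e,\xi)=-\gamma(\e,\xi)$, we obtain
\[
\int_0^1\gamma\,(\e^{-2\nu}-\e^{2\nu})\frac{d\e}\e=\int_0^\infty\gamma\,\e^{-2\nu-1}d\e=c_\nu\lambda_\nu(\xi).
\]
This holds for real $\beta$, and by analyticity for $|\operatorname{Im}\beta|<\pi/3$. Both sides continue meromorphically to $\operatorname{Re}\nu>0$. By \eqref{gamma}, the coefficient of $\e^j$ in $\gamma$ vanishes unless $j/2\in\cP$. So for $\nu\notin\cP$ the continuation of the left side is the bracket in \eqref{Lnu}.
\end{proof}

Our constant of motion is
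\begin{equation}\label{K}
K_s:=\cL_\nu\Gamma=9\lambda_\nu(\ii)\,N-\cL_\nu(\theta G).
\end{equation}
The admissibility of $\theta G$ is proved in the next subsection.

\subsection{Multilinear estimates}

The variable $y$ does not depend analytically on $u$, so we freeze it. Fix $u_*\in\cU^s$ and let $y$ be its Liouville variable. For $u$ near $u_*$, possibly complex, put
\begin{equation}\label{Fh}
h:=\frac p{p_*}-1,\qquad F:=(1+\del_y)^{-1}\Big(\frac{1-p}{p_*}-\del_y\log p\Big).
\end{equation}
By Lemma \ref{liou}, the map $u\mapsto(F,h)\in H^r_y\times H^r_y$ is holomorphic near $u_*$. At $u=u_*$ it takes the value $(-W/3,0)$.

Let $\kappa_i:=\sqrt3\,\e k_i=1+\e^2+(2-i)\sqrt3\,\e$ for $i=1,2,3$. On the plane $a_1+a_2+a_3=0$ define $(\mathcal A_\e a)_i:=\kappa_ia_i-\kappa_{i+1}a_{i+1}$. In the frozen variable, \eqref{a} and \eqref{G} read
\begin{gather}
(\sqrt3\,\e\del_y+\mathcal A_\e)a=\sqrt3\,\e(1+\del_y)F\,\mathtt e-h\mathcal A_\e a+(1+h)\big(\kappa_{i+1}\Theta(a_{i+1})-\kappa_i\Theta(a_i)\big)_i,\label{fix}\\
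G=\int(1+h)\sum_i\Theta(a_i)\,dy .\notag
\end{gather}
The matrix $\mathcal A_0$ is normal, with eigenvalues $(3\pm\ii\sqrt3)/2$. So there are absolute constants $c,C>0$ such that, for real $\xi$,
\[
\big\|(\sqrt3\,\ii\e\xi+\mathcal A_\e)^{-1}\big\|\le\frac C{1+|\e\xi|}\qquad\text{if }\e\in[0,c],\ \text{ or if }\e\in\mathbb C\text{ and }|\e|\langle\xi\rangle\le c .
\]
Solving \eqref{fix} by iteration gives $a$ as a power series in $(F,h)$, and therefore
\begin{equation}\label{series}
\theta G=\sum_{n\geq l\geq2}\ \int_{\xi_1+\dots+\xi_n=0}\sigma_{l,n}(\e;\xi_1,\dots,\xi_n)\prod_{j\le l}\hat F(\xi_j)\prod_{j>l}\hat h(\xi_j).
\end{equation}
We take $\sigma_{l,n}$ symmetric in the first $l$ and in the last $n-l$ frequencies, and we write $\Lambda:=\max_j\langle\xi_j\rangle$.

\begin{lem}\label{symb}
The symbol $\sigma_{l,n}$ is holomorphic in the disc $|\e|\le c/(n\Lambda)$. On this disc and on $[0,c]$ it satisfies
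\begin{equation}\label{sigmabound}
|\sigma_{l,n}|\le C_0^n\,|\e|^2\prod_{j\le l}\min\{1,|\e|\langle\xi_j\rangle\},
\end{equation}
with an absolute constant $C_0\geq1$. The symbols of $a$ obey the same bound without the factor $|\e|^2$. If $j/2\notin\cP$, the coefficient of $\e^j$ in $\sigma_{2,n}$ vanishes.
\end{lem}

\begin{proof}
In a term of degree $n$ the resolvent is evaluated only at partial sums $\xi$ of the $\xi_j$, and these satisfy $\langle\xi\rangle\le n\Lambda$. Each factor $\hat F(\xi_j)$ enters with a multiplier bounded by $C\min\{1,|\e|\langle\xi_j\rangle\}$, and all other multipliers are bounded. After removing these minima, the symbols of $a$ are majorized by the Taylor coefficients of the solution $\mathsf a(\mathsf F,\mathsf h)$ of the scalar equation
\[
\mathsf a=C\mathsf F+C\mathsf h\mathsf a+C(1+\mathsf h)\Theta(\mathsf a),\qquad\mathsf a(0,0)=0 .
\]
This solution is analytic at the origin, by the implicit function theorem. The symbols of $G$ are majorized in the same way by $3(1+\mathsf h)\Theta(\mathsf a)$. This proves \eqref{sigmabound}.

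For the last claim let $F,h$ be real and smooth, with $h$ small. The change of variable $d\tilde y=(1+h)dy$ removes $h$ from \eqref{fix}. So the terms with $l=2$ in \eqref{series} add up to the expression $\theta G_2$ of \eqref{thetaG2}, computed in the variable $\tilde y$ with $q=(F+F_y)/(1+h)$. By \eqref{gamma}, its asymptotic expansion at $\e=0$ contains only the powers $\e^j$ with $j/2\in\cP$. By \eqref{sigmabound} and Cauchy's estimates, this expansion can also be computed term by term from the symbols. Polarization in $F$ and $h$ gives the claim.
\end{proof}

Fix $\delta\in(0,r_0-\frac12)$ and set $\|f\|_A:=\int\langle\xi\rangle^\delta|\hat f|\,d\xi$. Then $\|f\|_A\le C\|f\|_{H^{r_0}_y}$, where on the circle $C$ depends on a lower bound for $L$.

\begin{prop}\label{multi}
Let $R\geq1$ and $\eta:=1/(2C_0)$, and choose $\e_0\in(0,c]$ with $C_0\e_0^\delta R\le1/2$. Let $F,h\in H^r_y$ be complex functions with $\|F\|_A\le R$ and $\|h\|_A\le\eta$.

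Then \eqref{series} converges for $0<\e\le\e_0$. Its sum $g$, extended by zero to $(\e_0,1]$, is admissible. The number $\cL_\nu g$ can be computed term by term under the integrals, it is holomorphic in $(F,h)$, and
\[
|\cL_\nu g|\le C\big(\|F\|_{H^r_y}+\|h\|_{H^r_y}\big)^2 .
\]
If the terms with $l=2$ are omitted, the bound holds with $r-\delta/4$ in place of $r$. If $(F,h)$ comes from a real $u\in\cU^s$ through \eqref{Fh}, then $g=\theta G$ on $(0,\e_0]$.
\end{prop}

\begin{proof}
Since $\min\{1,t\}\le t^\delta$, the term of type $(l,n)$ of $\hat a$ has $L^1$ norm at most $C_0^n(\e_0^\delta R)^l\eta^{n-l}\le2^{-n}$. Putting one factor $\hat F$ in $L^2$ gives convergence in $L^2$ as well. So the series for $a$ converges to a bounded solution of \eqref{fix}, and \eqref{series} converges. For real $u$ this solution is the one given by Lemma \ref{ricc}, by uniqueness.

\smallskip
\emph{An estimate in one variable.} Let $\sigma$ be holomorphic for $|\e|\le\e_1\le1$. Suppose that $|\sigma|\le B|\e|^d$ on this disc and on $[0,1]$, where $2\le d\le3$. Put $M:=\lfloor2\nu\rfloor\geq3$. Cauchy's estimates give $|\sigma_j|\le B\e_1^{d-j}$ for the Taylor coefficients, and hence
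\begin{equation}\label{onevar}
|\tilde\sigma(\e)|\le CB\e_1^d\,\min\big\{(\e/\e_1)^{M+1},\,(\e/\e_1)^M\big\},\qquad0<\e\le1 .
\end{equation}
If $M\geq4$ and $\sigma_M=0$, the exponent $M$ in the minimum can be replaced by $M-1$. It follows that
\[
|\cL_\nu\sigma|\le CB\,\e_1^{d-2\nu},
\]
except when $2\nu$ is an integer, $\nu\notin\cP$ and $\sigma_{2\nu}\neq0$. In that case there is an extra factor $\log(2/\e_1)$.

\smallskip
\emph{Application to the symbols.} We apply this to $\sigma_{l,n}$, set equal to zero on $(\e_0,1]$, with $\e_1=\e_0/(n\Lambda)$.

For $l=2$ we take $d=2$ and $B=C_0^n$. The exceptional case does not occur, by Lemma \ref{symb}. Since $2\nu-2=2r$, we get
\[
|\cL_\nu\sigma_{2,n}|\le C\,C_0^n(n\Lambda)^{2r}.
\]

For $l\geq3$, let $\prod'$ denote the product over the $l-2$ smallest of the frequencies $\xi_1,\dots,\xi_l$. We take $d=2+\delta$ and $B=C_0^n\e_0^{(l-3)\delta}\prod'\langle\xi_j\rangle^\delta$. Absorbing the logarithm, we get
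\[
|\cL_\nu\sigma_{l,n}|\le C\,C_0^n\,\e_0^{(l-3)\delta}\,(n\Lambda)^{2r-\delta/2}\,{\prod}'\langle\xi_j\rangle^\delta .
\]

\smallskip
\emph{Summation.} Let $r'=r$ if $l=2$, and $r'=r-\delta/4$ if $l\geq3$. Let $\xi_i,\xi_{i'}$ be the two largest of all the $n$ frequencies. They do not occur in $\prod'$. Since the frequencies add up to zero, $\Lambda^2\le n\langle\xi_i\rangle\langle\xi_{i'}\rangle$.

We estimate these two factors in $H^{r'}_y$ by Cauchy--Schwarz, and all the others in $\|\cdot\|_A$. Summing over the choices of $i,i'$, the term of type $(l,n)$ contributes at most
\[
Cn^{3r+2}\,C_0^n(\e_0^\delta R)^l\eta^{n-l}\big(\|F\|_{H^{r'}_y}+\|h\|_{H^{r'}_y}\big)^2\le Cn^{3r+2}\,2^{-n}\big(\|F\|_{H^{r'}_y}+\|h\|_{H^{r'}_y}\big)^2 .
\]
Here fixed powers of $\e_0$ and $\eta$ have been absorbed in $C$. This bound is summable over $l\le n$.

The same majorants control the coefficients $g_j$ and the integrals in \eqref{Lnu}. By \eqref{onevar} they also control $\e^{-2\nu}|\tilde\sigma_{l,n}|$, which tends to zero pointwise as $\e\to0$. Dominated convergence gives admissibility and justifies the termwise computation. Finally, $\cL_\nu g$ is a locally uniform limit of continuous polynomials in $(F,h)$, so it is holomorphic.
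\end{proof}

\subsection{Proof of Theorem \ref{main}}

For a given $\e_0$, we split $\theta G$ into its restrictions to $(0,\e_0]$ and to $(\e_0,1]$. The contribution of the second one to $\cL_\nu(\theta G)$ is zero if $\nu\in\cP$. Otherwise it is
\begin{equation}\label{tail}
\frac1{c_\nu}\int_{\e_0}^1\theta\,G\,(\e^{-2\nu}-\e^{2\nu})\frac{d\e}\e .
\end{equation}

\paragraph{Conservation and analyticity.} Fix $u_*\in\cU^s$. Proposition \ref{multi} applies, with one value of $\e_0$, in a complex neighborhood of $u_*$. It shows that $\theta G$ is admissible, so $K_s$ is well defined by \eqref{K}, and that the contribution of $(0,\e_0]$ is analytic near $u_*$. The term \eqref{tail} is analytic by Lemma \ref{ricc} and the compactness of $[\e_0,1]$. Since $N$ is analytic too, (i) follows.

By Lemma \ref{cons} the function $\Gamma(\cdot)$ does not change along a solution, and this gives (0).

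\paragraph{Expansion at the origin.} Take $u_*=0$, so that $y=x$. The quadratic part of $\Gamma(\e)$ is $\int\gamma|\hat w|^2d\xi$, so Lemma \ref{mellin} gives (ii).

Let $\eta_0>0$ be small, and let $u\in H^s$ be complex with $\|u\|_{H^{s_0}}\le\eta_0$. Expanding \eqref{Fh} in powers of $w$, and using $\|w^n\|_{H^r}\le n^{r+1}\|\hat w\|_{L^1}^{n-1}\|w\|_{H^r}$, we find
\[
\|F\|_A\le1,\qquad\|h\|_A\le\eta,\qquad\|F\|_{H^r}+\|h\|_{H^r}\le C\|u\|_{H^s}.
\]
The functions $N$ and \eqref{tail} are holomorphic near $0$ in $H^{s_0}$ and vanish there to second order. Hence $K_s$ is holomorphic on this set, and $|K_s(u)|\le C\|u\|_{H^s}^2$. We apply Cauchy's estimates to $z\mapsto K_s(zu)$ on the disc $|z|\le\eta_0/\|u\|_{H^{s_0}}$. This gives \eqref{cubic} when $\|u\|_{H^{s_0}}\le\eta_0/2$.

\paragraph{Large data.} Let $u\in\cU^s$ with $[u]_{s_0}\le R$, and take $u_*=u$. Then $h=0$ and $F=-W/3$. By Lemma \ref{liou} with $s=s_0$ we have $\|F\|_A\le C$, so $\e_0$ can be chosen depending only on $R$.

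By \eqref{thetaG2} and Lemma \ref{mellin},
\[
\cL_\nu(\theta G_2)=\int\big(\lambda_\nu(\ii)-\lambda_\nu(\xi)\big)|\hat W|^2\,d\xi .
\]
On $(0,\e_0]$, the function $\theta(G-G_2)$ is the sum of the terms with $l\geq3$ in \eqref{series}. On $[\e_0,1]$, Lemma \ref{ricc} and \eqref{G2} bound $G$ and $G_2$ by $C\|w\|_{L^2}^2$. Moreover $N\simeq\|w\|^2_{L^2}\simeq\|W\|^2_{L^2_y}$. Proposition \ref{multi} and interpolation therefore give
\[
\Big|K_s-\int\lambda_\nu|\hat W|^2d\xi\Big|\le C\|W\|^2_{H_y^{r-\delta/4}}\le\frac12\int\lambda_\nu|\hat W|^2d\xi+CN .
\]
Since $\lambda_\nu\simeq\langle\xi\rangle^{2r}$, Lemma \ref{liou} yields
\begin{equation}\label{two}
|K_s(u)|\le C\|u\|_{H^s}^2,\qquad\|u\|_{H^s}^2\le C\big(|K_s(u)|+N(u)\big).
\end{equation}
The first bound gives \eqref{cubic} in the remaining case $\|u\|_{H^{s_0}}>\eta_0/2$. It also shows that $K_{s_0}$ is bounded wherever $[\,\cdot\,]_{s_0}$ is.

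\paragraph{Coercivity of $K_{s_0}$.} Let $\nu=s_0-1\in(3/2,2)$. Then $c_\nu<0$ and $\lambda_\nu(\ii)=\sin(\pi\nu/3)/\sin(\pi/3)>0$. By \eqref{sigmabound} the symbols vanish to order $4>2\nu$ at $\e=0$, so all the coefficients $(\theta G)_j$ are zero. Thus
\begin{equation}\label{pos}
\begin{aligned}
K_{s_0}&=9\lambda_\nu(\ii)N+\frac1{|c_\nu|}\int_0^1\theta\,G\,(\e^{-2\nu}-\e^{2\nu})\frac{d\e}\e\\
&\geq C^{-1}\Big(N+\int_0^{1/2}G(\e)\,\e^{-2r_0-1}d\e\Big)
\end{aligned}
\end{equation}
on all of $\cU^{s_0}$, with $C=C(s_0)$. Together with \eqref{two}, this proves \eqref{equiv}.

It remains to show that $K_{s_0}(u)\le R$ implies $[u]_{s_0}\le C$. By \eqref{pos} we can choose $\e_j\in[2^{-j-1},2^{-j}]$, $j\geq1$, such that the numbers $G^j:=G(\e_j)$ satisfy
\begin{equation}\label{dyad}
\sum_{j\ge1}4^{r_0j}G^j\le C,\qquad\text{and so}\qquad2^jG^j\le C\,2^{-(2r_0-1)j}.
\end{equation}
For $\e=\e_j$ we have $k_1,k_2\simeq2^j$. Since $a_1+a_2+a_3=0$, the largest $a_i$ is at least a fixed multiple of $|a|$. Also $\Theta(z)\geq z^2/2$ for $z\geq0$. Hence
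\[
\|a\|^2_{L^2_y}\le CG^j,\qquad\|\Theta(a_i)\|_{L^1_y}\le G^j .
\]
The first equation of \eqref{a} reads
\begin{equation}\label{qrec}
q=(\del_y+k_1)a_1-k_2a_2+k_1\Theta(a_1)-k_2\Theta(a_2).
\end{equation}

On the circle, integration of \eqref{qrec} gives $2\pi-L\le C2^j\big(\sqrt{LG^j}+G^j\big)$. By \eqref{dyad} we can fix $j$, depending only on $R$, so that $C2^jG^j\le1$. It follows that $L\geq C^{-1}$.

On either domain we then have $\int(4^j+\xi^2)^{-1}d\xi\le C2^{-j}$ for all $j\geq1$. So \eqref{qrec} and \eqref{dyad} give
\[
\int\frac{|\hat q|^2}{4^j+\xi^2}\,d\xi\le C\big(G^j+2^j(G^j)^2\big)\le CG^j .
\]
We multiply by $4^{r_0j}$ and sum over $j$. Since $\sum_{j\geq1}4^{r_0j}(4^j+\xi^2)^{-1}\geq C^{-1}\langle\xi\rangle^{2r_0-2}$, we obtain $\|W\|_{H^{r_0}_y}\le C$. Lemma \ref{liou}(ii) now gives $[u]_{s_0}\le C$. \qed

\section{Global well-posedness and growth of the Sobolev norms}\label{sec3}

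We begin with two lemmas on solutions with nonnegative momentum. The first one is classical.

\begin{lem}\label{glob}
Let $u_0\in\cH^s$, $s>5/2$, with $m_0\geq0$. Then the solution is global, $|v_x|\le v$, and $v_-\le v\le v_+$, where the constants $v_\pm>0$ depend only on an upper bound for $\|u_0\|_{L^2}$.
\end{lem}

\begin{proof}
By \eqref{lagr} we have $m\geq0$, so $v\pm v_x=\int_0^\infty e^{-z}m(x\pm z)\,dz\geq0$. The $L^2$ bound on $u$ on the line, and the zero mean on the circle, show that every interval of a suitable fixed length contains a point where $|v-1|\le1/2$. The inequality $|v_x|\le v$ then gives the two bounds on $v$, and \eqref{energy} gives global existence.
\end{proof}

\begin{lem}\label{nogap}
Under the same assumptions, there is no interval $I$ of positive length such that
\[
\inf_{t\geq0,\,x\in I}J(t,x)>0\qquad\text{and}\qquad\sup_{t\geq0,\,x\in I}m\big(t,\Phi(t,x)\big)\le v_-/2 .
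\]
\end{lem}

\begin{proof}
Suppose that $I$ is such an interval, and let $J_->0$ be the infimum above. We may assume that $I$ is bounded. By \eqref{lagr}, $\del_x\log J\geq\frac12v_-J_-t$ on $I$. Hence the length $\int_IJ\,dx$ of $\Phi(t,I)$ grows exponentially in $t$. This is impossible, since $|\Phi_t|\le v_+$.
\end{proof}

\subsection{Proof of Theorem \ref{tri}}

\paragraph{Part (a).} The solution is global by Lemma \ref{glob}. Since $K_{s_0}$ is conserved, Theorem \ref{main}(iii) bounds $[u(t)]_{s_0}$ uniformly in time. This gives the bounds on $m$. The bounds on $\|u(t)\|_{H^s}$ follow from \eqref{equiv} and the conservation of $K_s$ and $K_{s_0}$.

\paragraph{Part (b).} The solution is global by Lemma \ref{glob}. Suppose that it is bounded in $H^s$ for $t\geq0$. Then the functions $m(t,\cdot)$ are uniformly bounded and uniformly equicontinuous. So there is $\ell>0$ such that $m(t,z)>v_-/2$ implies $m(t,\cdot)\geq v_-/4$ on $[z-\ell,z]$.

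The infimum of $m_0$ is attained, and $m_0$ is positive at points arbitrarily far to the right. Hence there is $x_0$ such that $m_0(x_0)=0$ and $m_0>0$ on some interval $(x_0,x_1)$.

Let $x\in(x_0,x_1)$ and suppose that $m(t,\Phi(t,x))>v_-/2$ for some $t\geq0$. Since $m(t,\cdot)$ vanishes at $\Phi(t,x_0)$, we get from \eqref{lagr}
\[
\int_{x_0}^xm_0^{1/3}=\int_{\Phi(t,x_0)}^{\Phi(t,x)}m(t,\cdot)^{1/3}\geq\ell\,(v_-/4)^{1/3}.
\]
This cannot happen if $x$ is close to $x_0$. Therefore $m(t,\Phi)\le v_-/2$ for all $t\geq0$ on some compact interval $I\subset(x_0,x_1)$. On $I$ we also have $J^3=m_0/m(t,\Phi)\geq2\min_Im_0/v_->0$. This contradicts Lemma \ref{nogap}.

\paragraph{Part (c).} Suppose that the solution exists for all $t\geq0$.

We first show that $v>0$, by the argument that Luo, Ye and Yin \cite{LYY} use for $\mathtt c=0$. Consider the continuous function
\[
Z(t):=\sup_x\big(-v_x-|v|\big)_+ .
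\]
Along the characteristics, \eqref{forms} gives
\begin{equation}\label{char}
\frac d{dt}(-v_x\mp v)=v_x^2-\frac32v^2+\frac32\int_0^\infty e^{-z}v^2(x\pm z)\,dz .
\end{equation}
If $Z(t)>0$, the supremum is attained at some point $x$. Suppose that $V:=v(t,x)\geq0$. Then $v_x(t,x)=-(V+Z)$. Since $v_x\geq-|v|-Z$ everywhere, we have $v(x+z)\geq(V+Z)e^{-z}-Z$ for $z\geq0$, as long as the right side is positive. So, with the upper sign, the integral in \eqref{char} is at least $V^3/(3(V+Z))$. The right side of \eqref{char} is then at least
\[
(V+Z)^2-\frac32V^2+\frac{V^3}{2(V+Z)}=Z^2+2VZ-\frac{V^2Z}{2(V+Z)}\geq Z^2 .
\]
If $V\le0$, the symmetric argument applies with the lower sign. As $-v_x-|v|$ is the smaller of the two functions $-v_x\mp v$, the lower right Dini derivative of $Z$ is at least $Z^2$ whenever $Z>0$. Since $Z$ stays finite, $Z\equiv0$.

Thus $v_x\geq-|v|$, and positivity of $v$ propagates to the right in $x$. But $v$ is positive at points arbitrarily far to the left. Hence $v>0$ everywhere.

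The next step adapts an identity of Liu, Luo and Yin \cite{LLY} for the Camassa--Holm equation. Let $m_0\le-\alpha<0$ on $[x_0,x_0+2\ell]$, and put $\Xi(t,x):=\int_0^tJ^{-2}dt'$. By \eqref{lagr} and $v>0$, we have $\del_x\log J\geq\alpha\,\Xi$ on this interval. Therefore
\[
\Xi_x=-2\int_0^tJ^{-2}\,\del_x\log J\,dt'\le-2\alpha\int_0^t\Xi_t\,\Xi\,dt'=-\alpha\,\Xi^2 .
\]
So $\del_x(1/\Xi)\geq\alpha$, and $\Xi\le1/(\alpha\ell)$ on $I:=[x_0+\ell,x_0+2\ell]$ for all $t>0$. Let $d(t)$ be the length of $\Phi(t,I)$. Jensen's inequality gives $\int_IJ^{-2}dx\geq\ell^3/d(t)^2$, and hence $\int_0^\infty d(t)^{-2}dt<\infty$.

On the other hand, $d$ is bounded. This is clear on the circle. On the line, suppose that $d(t)\geq1$, and let $\zeta\geq0$ be a fixed bump function rescaled to the interval $\Phi(t,I)$, on which $m<0$. Then
\[
0\geq\int m\zeta=\int\zeta+\int u(\zeta-\zeta'')\geq C^{-1}d(t)-C\sqrt{d(t)}\,\|u_0\|_{L^2},
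\]
which bounds $d(t)$. This contradiction completes the proof. \qed

\subsection{Proof of Theorem \ref{low}}

Here $r=s-2\in(-\frac12,\frac12]$. We describe the data through their momenta. On the circle, each perturbed momentum is to be divided by its mean, which tends to $1$ in all the limits below. We use functions $\zeta_n\in C_c^\infty(-1,1)$ with $0\le\zeta_n\le1$, $\zeta_n(0)=1$ and $\|\zeta_n\|_{H^{1/2}}\to0$. They exist because points have zero $H^{1/2}$ capacity.

\paragraph{Part (a).} If $u_0$ is smooth, the momenta $m_0-(m_0(0)+1)\zeta_n$ are negative at $x=0$, and the corresponding data converge to $u_0$ in $\cH^s$. The claim follows from Theorem \ref{tri}(c).

\paragraph{Parts (b) and (c).} Smooth data are dense in the closed set $\cC^s$, by mollification. For them, Lemma \ref{glob} and \eqref{energy} give $\|u(t)\|_{H^s}\le e^{C|t|}\|u_0\|_{H^s}$, where $C$ depends only on $s$ and on a bound for $\|u_0\|_{L^2}$. By continuous dependence the same bound holds for all data in $\cC^s$, so their solutions are global. The sets
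\[
O_n:=\Big\{u_0\in\cC^s:\ \sup_{t\geq0}\|u(t)\|_{H^s}>n\Big\}
\]
are open in $\cC^s$, and we claim that they are dense. Part (b) then follows from Baire's theorem, as in \cite{Hani}. Part (c) follows too, because the smooth data with $\inf m_0>0$ are dense in $\cC^s$.

Multiplying a smooth momentum by $1-\zeta_j$, we see that the smooth data in $\cC^s$ whose momentum has a zero are dense in $\cC^s$. Let $u_0$ be such a datum. Then
\begin{equation}\label{infJ}
\inf_{t\geq0,\,x}J(t,x)=0 .
\end{equation}
Indeed, otherwise $m(t,\Phi)=m_0J^{-3}$ would be uniformly small near the zero of $m_0$, contradicting Lemma \ref{nogap}.

Fix $T\geq0$ and $x_1$, and put $J_1:=J(T,x_1)$. Choose $f,\zeta\in C_c^\infty(\R)$ with $f\geq0$, $\int\zeta=0$ and $\int f\zeta=1$. For $\alpha>0$ and small $\ell>0$, consider
\[
m_0^\ell(x):=m_0(x)+\alpha\,\ell^{\,r-1/2}f\Big(\frac{x-x_1}\ell\Big).
\]
The corresponding data $u_0^\ell$ belong to $\cC^s$. For $3/2<s'\le s$ they satisfy
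\[
\|u_0^\ell-u_0\|_{H^{s'}}\le C\alpha\,\ell^{\,s-s'}+o(1)\qquad\text{as }\ell\to0,
\]
with $C$ independent of $T$ and $x_1$. Continuous dependence in $\cH^{s'}$, for one $s'<s$, shows that $\Phi^\ell(T,\cdot)\to\Phi(T,\cdot)$ and $J^\ell(T,\cdot)\to J(T,\cdot)$ uniformly.

We test $w^\ell(T)$ against
\[
\zeta^\ell(z):=\zeta\Big(\frac{z-\Phi^\ell(T,x_1)}{J_1\ell}\Big).
\]
As $\ell\to0$, the function $x'\mapsto\zeta^\ell(\Phi^\ell(T,x_1+\ell x'))$ converges uniformly to $\zeta$, with supports in a fixed interval. Using \eqref{lagr}, $\int\zeta=0$ and $r\le1/2$, we get
\[
\int w^\ell(T)\,\zeta^\ell\,dz=\int m_0^\ell\,(J^\ell)^{-2}\,\zeta^\ell(\Phi^\ell)\,dx=\ell^{\,r+1/2}\big(\alpha J_1^{-2}+o(1)\big).
\]
Since $\zeta$ has zero mean, $\|\zeta^\ell\|_{H^{-r}}\le C(J_1\ell)^{r+1/2}$, including for $r=1/2$. Therefore
\[
\liminf_{\ell\to0}\|u^\ell(T)\|_{H^s}\geq C^{-1}\alpha\,J_1^{-s-1/2}.
\]
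We first take $\alpha$ as small as we wish. Then, by \eqref{infJ}, we choose $(T,x_1)$ so that the right side exceeds $n$. Finally we take $\ell$ small. This shows that $u_0$ lies in the closure of $O_n$. \qed

\section{Cubic resonances and local conservation laws}\label{sec4}

In the series \eqref{gamma} every third coefficient is missing. We show that no other choice of local conservation laws can fill these gaps.

\begin{prop}\label{nolocal}
Let $K(u)=\int\Psi(u,u_x,\dots,\del_x^ju)\,dx$, with $\Psi$ analytic near the origin, be constant along all small smooth solutions (with Schwartz data, if $X=\R$). Write its quadratic part as a finite sum $\sum_nd_n\int\lambda_n|\hat w|^2d\xi$. Then $d_n=0$ whenever $3\mid n$. In particular, no such $K$ has quadratic part $\int w_{xx}^2\,dx$.
\end{prop}

\begin{proof}
The equation reads $\hat u_t=-\ii\,\omega\,\big(\hat u+\frac12\widehat{u^2}\big)$, with $\omega(\xi)=\xi(4+\xi^2)/(1+\xi^2)$. Let $Q$ be the symmetric symbol of the cubic part of $K$; it is a polynomial. The cubic terms of the identity $dK/dt=0$ give
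\begin{equation}\label{homol}
3\,Q(\xi_1,\xi_2,\xi_3)\sum_{i=1}^3\omega(\xi_i)=\sum_nd_n\sum_{i=1}^3\omega(\xi_i)(1+\xi_i^2)^2\lambda_n(\xi_i)
\end{equation}
for all nonzero integers $\xi_i$ with $\xi_1+\xi_2+\xi_3=0$. Both sides are rational functions, so \eqref{homol} also holds for complex $\xi_i$ with zero sum.

For $\xi=2\sinh\beta$ one has
\[
\omega(\xi)=\frac{2\sinh2\beta+\sinh4\beta}{\cosh3\beta},\qquad\omega(\xi)(1+\xi^2)^2\lambda_n(\xi)=4\cosh3\beta\,\sinh2n\beta .
\]
Take $\xi_l=2\sinh(\beta+2\pi\ii l/3)$, $l=1,2,3$, with $\beta$ real. These numbers have zero sum, and $\sum_l\omega(\xi_l)=0$. So \eqref{homol} reduces to
\[
\sum_{3\mid n}d_n\sinh2n\beta=0\qquad\text{for all }\beta\in\R ,
\]
which proves the first claim. The second follows from $\xi^4=\lambda_3-4\lambda_2+5\lambda_1$.
\end{proof}

The discrepancy with \cite{FGP} can be traced to the recursion (2.8) of that paper. There the term $p^2\rho^{(n+2)}$, which comes from expanding $\rho^3$, should carry a factor $3$. Theorem \ref{main} nevertheless provides analytic constants of motion with the quadratic parts stated in \cite{FGP}, for every $n\geq2$.

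\begin{thebibliography}{99}

\bibitem{BD} Bessonov R., Denisov S., \textit{Sobolev norms of $L^2$-solutions to the nonlinear Schr\"odinger equation}, Pacific J. Math. 331 (2024).

\bibitem{Bir} Birkhoff G., \textit{Extensions of Jentzsch's theorem}, Trans. Amer. Math. Soc. 85 (1957), 219--227.

\bibitem{CL} Constantin A., Lannes D., \textit{The hydrodynamical relevance of the Camassa--Holm and Degasperis--Procesi equations}, Arch. Ration. Mech. Anal. 192 (2009), 165--186.

\bibitem{DHH} Degasperis A., Holm D. D., Hone A. N. W., \textit{A new integrable equation with peakon solutions}, Theoret. and Math. Phys. 133 (2002), 1463--1474.

\bibitem{DP} Degasperis A., Procesi M., \textit{Asymptotic integrability}, in Symmetry and Perturbation Theory, World Scientific (1999), 23--37.

\bibitem{FGP} Feola R., Giuliani F., Pasquali S., \textit{On the integrability of Degasperis--Procesi equation: control of the Sobolev norms and Birkhoff resonances}, J. Differential Equations 266 (2019), 3390--3437. Statements and numbering refer to arXiv:1802.00035.

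\bibitem{FGPr} Feola R., Giuliani F., Procesi M., \textit{Reducible KAM tori for the Degasperis--Procesi equation}, Comm. Math. Phys. 377 (2020), 1681--1759.

\bibitem{FG} Fordy A. P., Gibbons J., \textit{Factorization of operators I. Miura transformations}, J. Math. Phys. 21 (1980), 2508--2510.

\bibitem{GP} Grimshaw R., Pelinovsky D., \textit{Global existence of small-norm solutions in the reduced Ostrovsky equation}, Discrete Contin. Dyn. Syst. 34 (2014), 557--566.

\bibitem{Hani} Hani Z., \textit{Long-time instability and unbounded Sobolev orbits for some periodic nonlinear Schr\"odinger equations}, Arch. Ration. Mech. Anal. 211 (2014), 929--964.

\bibitem{HH} Himonas A., Holliman C., \textit{On well-posedness of the Degasperis--Procesi equation}, Discrete Contin. Dyn. Syst. 31 (2011), 469--488.

\bibitem{KVZ} Killip R., Vi\c san M., Zhang X., \textit{Low regularity conservation laws for integrable PDE}, Geom. Funct. Anal. 28 (2018), 1062--1090.

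\bibitem{KT} Koch H., Tataru D., \textit{Conserved energies for the cubic nonlinear Schr\"odinger equation in one dimension}, Duke Math. J. 167 (2018), 3207--3313.

\bibitem{LP} Lafortune S., Pelinovsky D., \textit{Stability of smooth solitary waves in the $b$-Camassa--Holm equation}, Phys. D 440 (2022), 133477.

\bibitem{LLY} Liu S., Luo Z., Yin Z., \textit{A momentum criterion for wave breaking in the Camassa--Holm equation with linear dispersion}, preprint, arXiv:2611.41245 (2026).

\bibitem{LY} Liu Y., Yin Z., \textit{Global existence and blow-up phenomena for the Degasperis--Procesi equation}, Comm. Math. Phys. 267 (2006), 801--820.

\bibitem{LYY} Luo Z., Ye W., Yin Z., \textit{A sharp criterion for finite-time blow-up and global existence in the Degasperis--Procesi equation}, preprint, arXiv:2611.39877 (2026).

\bibitem{McK} McKean H. P., \textit{Breakdown of a shallow water equation}, Asian J. Math. 2 (1998), 867--874.

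\bibitem{YinR} Yin Z., \textit{On the Cauchy problem for an integrable equation with peakon solutions}, Illinois J. Math. 47 (2003), 649--666.

\bibitem{YinT} Yin Z., \textit{Global existence for a new periodic integrable equation}, J. Math. Anal. Appl. 283 (2003), 129--139.

\end{thebibliography}
\end{document}
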